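\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainlem}[mainthm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\newcommand{\und}{\underline}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Maximal green sequences and sorting in picture groups}
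\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Todorov proved that, for an admissible set $\cS$ of real Schur roots of a hereditary algebra, the maximal $\cS$-green sequences correspond bijectively to the positive expressions for the Coxeter element of the picture group $G(\cS)$. We give a short proof, for all admissible sets and over any field.

The defining relations of $G(\cS)$ are read as a procedure for sorting words. Filtrations of exceptional modules determine the outcome of the sorting, and Britton's lemma shows that inverting the generators creates no further positive expressions. Neither pictures nor Hall algebras are used.
\end{abstract}

\maketitle

\tableofcontents

The stability conditions of Alastair King \cite{King} attach a wall in $\RR^n$ to each exceptional module of a hereditary algebra. The picture group has one generator for each wall, and its relations record how the walls meet in codimension two. It appears in type $A_n$ in work of Jean-Louis Loday \cite{Loday} and for all Dynkin quivers in \cite{ITW}. Maximal green sequences were introduced by Bernhard Keller \cite{Keller} in terms of mutation. They can also be described as ways of passing through the walls from the negative orthant to the positive orthant \cite{I1,BST}.

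Kiyoshi Igusa and Gordana Todorov \cite{IT} showed that these passages are exactly the positive expressions for the Coxeter element of the picture group. Their theorem holds for any finite ``admissible'' set $\cS$ of roots, so it also applies in infinite representation type. Their proof removes a longest root and studies how its wall subdivides the remaining regions. The group theory needed for that step comes from planar pictures and partial pictures, by way of atoms, a Sliding Lemma and an Atomic Deformation Theorem. It is the only proof of the full statement that we know of.

Recently Erlend B{\o}rve \cite{Bo} proved a bijection between green sequences and positive expressions for any finite dimensional algebra over an algebraically closed field. He maps the picture group of the algebra into the Ringel--Hall algebra of stack functions of Joyce and Bridgeland. Over such fields, this reproves the theorem of \cite{IT} for the set of all roots of a Dynkin quiver. His theorem does not concern the groups $G(\cS)$ of general admissible sets, whose relations can fail in the Hall algebra (Example \ref{eg: Kronecker}). Hipolito Treffinger \cite{Tre} studies picture groups for a different truncation, by the length of modules.

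The proof given here rests on one observation. If a word has no nonzero homomorphisms from earlier letters to later ones, the relations sort it into decreasing order, and the letters of the sorted word are the roots whose modules can be filtered along the original word. This identifies the words obtainable from the Coxeter word without using inverses. It also does the work of the atoms, since it shows in a few lines that $G(\cS)$ is an iterated HNN extension. The regions visited by a green sequence are written down directly from its word. We use no result of \cite{IT}. The outside inputs are elementary facts on hereditary algebras and Britton's lemma.

Several ingredients come from earlier work. The HNN decomposition, with the same stable letter and associated subgroup as here, was used for ``convex'' sets of roots by Igusa and Todorov in \cite[\S3]{IT2}. Our map $\rho$ is the retraction of their Monomorphism Lemma \cite[\S3.4]{IT}. Igusa described ordinary maximal green sequences by forward hom-orthogonal sequences and Harder--Narasimhan filtrations in \cite{I1,I2}, and filtrations along a word also underlie the products of subcategories in \cite{Bo,Tre}. Our moves on words are versions of the polygonal deformations of \cite{HI}. The submodules used in subsection \ref{ss: optimal} are those of Baumann, Kamnitzer and Tingley \cite[\S3.2]{BKT}, and the two lemmas in the Appendix are standard in substance. Our contribution is the sorting argument, the induction on positive words that it permits, and the direct construction of the regions for an arbitrary admissible set.

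Section \ref{sec: intro} states the theorem and reduces it to three lemmas. Section \ref{sec: compartments} proves the geometric one, Lemma \ref{lem D}. Section \ref{sec: group} proves Lemmas \ref{lem C} and \ref{lem E}, which are about words. The Appendix proves the two facts about exceptional modules that we need, and matches our definition of compartments with the one in \cite{IT}.

\section{Introduction}\label{sec: intro}

\subsection{Basic definitions}

Let $\Lambda$ be a finite dimensional hereditary algebra over a field $K$, with $n$ simple modules. All modules are finite dimensional. A module $M$ is \und{rigid} if $\Ext(M,M)=0$, and \und{exceptional} if it is also indecomposable. By a \und{root} we mean a positive real Schur root, that is, the dimension vector $\beta$ of an exceptional module $M_\beta$. We call $\beta'$ a \und{subroot} or a \und{quotient root} of $\beta$ if $M_{\beta'}$ is isomorphic to a submodule or a quotient module of $M_\beta$, respectively. Write $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ for the $K$-dimensions of $\Hom(M_\alpha,M_\beta)$ and $\Ext(M_\alpha,M_\beta)$, and $\chi=\hom-\ext$ for the Euler form. Linear and bilinear forms are evaluated on modules through their dimension vectors.

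\begin{defn}
A finite set $\cS$ of roots is \und{admissible} if it contains all subroots and quotient roots of its elements and has a total order, the \und{lateral order}, such that
\[
\hom(\alpha,\beta)\ne0\ \Rightarrow\ \alpha\le\beta,
\qquad
\ext(\alpha,\beta)\ne0\ \Rightarrow\ \alpha>\beta .
\]
\end{defn}

The closure condition is equivalent to the existence of a ``vertical ordering'' in the sense of \cite{IT}: list the roots by length. We fix a nonempty admissible set $\cS$ and its lateral order. For $\alpha,\beta\in\cS$ we have $\chi(\alpha,\alpha)>0$ and
\begin{equation}\label{eq: signs}
\alpha<\beta\quad\Rightarrow\quad \chi(\beta,\alpha)\le 0\le\hom(\alpha,\beta)=\chi(\alpha,\beta).
\end{equation}
In particular, distinct elements of $\cS$ are not proportional. We write $\add M_\beta$ for the finite direct sums of copies of $M_\beta$, and $\add\cS$ for the finite direct sums of modules $M_\beta$ with $\beta\in\cS$. Both include $0$.

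\begin{defn}
The \und{picture group} $G(\cS)$ has generators $x(\beta)$, $\beta\in\cS$. For each pair $\alpha,\beta\in\cS$ with $\hom(\alpha,\beta)=\hom(\beta,\alpha)=\ext(\alpha,\beta)=0$ it has the relation
\[
x(\alpha)x(\beta)=\prod x(\gamma),
\]
the product being taken over all $\gamma=a\alpha+b\beta\in\cS$ with $a,b\in\NN=\{0,1,2,\dots\}$, in increasing order of $a/b\in[0,\infty]$.
\end{defn}

A \und{word} is a finite sequence $w=\gamma_1\cdots\gamma_s$ of elements of $\cS$; inverses are never allowed. We drop the symbol $x$ and call $w$ a \und{positive expression} for $x(\gamma_1)\cdots x(\gamma_s)$. The \und{Coxeter word} $c$ lists the simple roots in $\cS$ in increasing lateral order. Its value in $G(\cS)$ is the \und{Coxeter element} $c_\cS$.

Identify $\RR^n$ with the space of linear forms on dimension vectors, so that the positive orthant consists of the forms which are positive on all simple modules. One such form is the composition length $\ell$. The \und{wall} of $\beta\in\cS$ is
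\[
D(\beta)=\{\theta\in\RR^n:\theta(\beta)=0,\ \theta(\beta')\le0\text{ for all subroots $\beta'$ of $\beta$}\}.
\]

\begin{defn}\label{def: green}
A \und{compartment} is a connected component of $\RR^n\setminus\bigcup_{\beta\in\cS}D(\beta)$. We write $\cU\xrightarrow{\gamma}\cU'$ if the compartments $\cU,\cU'$ are adjacent along $D(\gamma)$, with $\cU$ on the negative side. That is, there is a point $z$ on $D(\gamma)$, and on no other wall, such that every $\theta$ close to $z$ lies in $\cU$ if $\theta(\gamma)<0$ and in $\cU'$ if $\theta(\gamma)>0$. A \und{maximal $\cS$-green sequence} is a sequence
\[
\cU_0\xrightarrow{\gamma_1}\cU_1\xrightarrow{\gamma_2}\cdots\xrightarrow{\gamma_s}\cU_s
\]
in which $\cU_0$ contains the negative orthant and $\cU_s$ contains the positive orthant. Its word is $\gamma_1\cdots\gamma_s$.
\end{defn}

\subsection{Statement of the main results}

\begin{mainthm}[Igusa--Todorov]\label{thm A}
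For every admissible set $\cS$, sending a maximal $\cS$-green sequence to its word is a bijection onto the set of positive expressions for $c_\cS$ in $G(\cS)$.
\end{mainthm}

If $\Lambda$ has finite representation type, the set of all roots is admissible: take any total order in which the arrows of the Auslander--Reiten quiver go forward. For this set, Definition \ref{def: green} is the wall crossing definition of a maximal green sequence for $\Lambda$ which is used in \cite{IT}.

\begin{maincor}[Igusa--Todorov]
If $\Lambda$ has finite representation type, its maximal green sequences correspond bijectively to the positive expressions for the Coxeter element of its picture group.\qed
\end{maincor}

\begin{eg}\label{eg: Kronecker}
For the Kronecker quiver with sink $1$ and source $2$, the roots $\alpha_1<\gamma<\alpha_2$, where $\gamma=2\alpha_1+\alpha_2$, form an admissible set. Its picture group has the single relation $\alpha_1\alpha_2=\alpha_2\gamma\alpha_1$. This relation fails in the Hall algebra if each $\beta$ is sent to the characteristic function of $\add M_\beta$. Indeed, the indecomposable modules of dimension vector $\alpha_1+\alpha_2$ occur on the left side but not on the right.
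\end{eg}

\subsection{Outline of proof of Theorem \ref{thm A}}

Two words are \und{equivalent}, written $w\sim w'$, if they are connected by \und{moves}, each of which replaces one side of a defining relation, occurring as a block of consecutive letters, by the other side.

\begin{defn}
Let $w=\gamma_1\cdots\gamma_s$ be a word.
\begin{enumerate}
\item It is \und{forward hom-orthogonal} (FHO) if $\hom(\gamma_i,\gamma_j)=0$ for all $i<j$. (This is the ``weak'' notion of \cite{I2}.) It is \und{decreasing} if $\gamma_1>\dots>\gamma_s$.
\item A \und{$w$-filtration} of a module $M$ is a chain $0=N_0\subseteq\dots\subseteq N_s=M$ with $N_i/N_{i-1}\in\add M_{\gamma_i}$ for all $i$.
\item $\cE(w)$ is the set of $\beta\in\cS$ for which $M_\beta$ has a $w$-filtration.
\item The word $w$ is \und{complete} if it is FHO and $\cE(w)=\cS$.
\end{enumerate}
\end{defn}

Decreasing words are FHO, and FHO words have no repeated letters. The following three lemmas are different from those bearing the same letters in \cite{IT}.

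\begin{mainlem}[Sorting Lemma]\label{lem C}
Let $w$ be an FHO word.
\begin{enumerate}
\item Every word $w'\sim w$ is FHO, and $\cE(w')=\cE(w)$.
\item Exactly one decreasing word is equivalent to $w$, and its set of letters is $\cE(w)$. It can be reached from $w$ without using letters larger than the largest letter of $w$.
\end{enumerate}
Moreover, the Coxeter word $c$ is complete.
\end{mainlem}

\begin{mainlem}\label{lem D}
Sending a maximal $\cS$-green sequence to its word is a bijection onto the set of complete words.
\end{mainlem}

\begin{mainlem}\label{lem E}
If two words have the same value in $G(\cS)$ and one of them is FHO, then they are equivalent.
\end{mainlem}

\begin{proof}[Proof of Theorem \ref{thm A}]
By Lemma \ref{lem C}, the complete words are the words equivalent to $c$. By Lemma \ref{lem E}, these are the positive expressions for $c_\cS$. Now apply Lemma \ref{lem D}.
\end{proof}

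\begin{eg}
For the quiver $1\leftarrow2\leftarrow3$, name each root by its support and take the lateral order $1<12<123<2<23<3$. The Coxeter word is sorted in four moves:
\[
1\cdot2\cdot3\ \sim\ 2\cdot12\cdot1\cdot3\ \sim\ 2\cdot12\cdot3\cdot1\ \sim\ 2\cdot3\cdot123\cdot12\cdot1\ \sim\ 3\cdot23\cdot2\cdot123\cdot12\cdot1 .
\]
Each of these five words is the word of a maximal green sequence.
\end{eg}

\section{Compartments and filtrations}\label{sec: compartments}

We prove Lemma \ref{lem D} by showing that the compartments of a maximal $\cS$-green sequence with word $w=\gamma_1\cdots\gamma_s$ are the open convex cones
\[
\cV_i=\{\theta:\theta(\gamma_j)>0\text{ for }j\le i,\ \ \theta(\gamma_j)<0\text{ for }j>i\},\qquad 0\le i\le s.
\]

\subsection{Optimal submodules}\label{ss: optimal}

Let $M=M_\beta$ with $\beta\in\cS$. Call a submodule of $M$ \und{$\theta$-optimal} if it maximizes $\theta$ among the submodules of $M$. Since
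\[
\theta(N+N')+\theta(N\cap N')=\theta(N)+\theta(N'),
\]
there is a smallest $\theta$-optimal submodule $t^-_\theta M$ and a largest one $t^+_\theta M$.

If $N$ is $\theta$-optimal, then $\theta\ge0$ on quotients of $N$ and $\theta\le0$ on submodules of $M/N$. On nonzero modules, the first inequality is strict when $N=t_\theta^-M$ and the second is strict when $N=t_\theta^+M$. Considering the image of a map, we get $\Hom(N,M/N)=0$ in both cases. By Lemma \ref{lem: subquotient} in the Appendix, it follows that $t^-_\theta M$ and $t^+_\theta M/t^-_\theta M$ lie in $\add\cS$.

\begin{lem}\label{lem: optimal}
Let $M=M_\beta$ with $\beta\in\cS$.
\begin{enumerate}
\item If $\theta\in D(\beta)$, then $t_\theta^-M=0$ and $t_\theta^+M=M$.
\item On a compartment $\cU$, the submodules $t_\theta^-M$ and $t_\theta^+M$ are equal and independent of $\theta$. We denote them by $t_\cU M$.
\item If $\cU\xrightarrow{\gamma}\cU'$, then $t_\cU M\subseteq t_{\cU'}M$ with quotient in $\add M_\gamma$. If $\beta=\gamma$, these submodules are $0$ and $M$.
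\end{enumerate}
\end{lem}

\begin{proof}
(1) The indecomposable summands of $t_\theta^-M$ give subroots of $\beta$, so $\theta(t_\theta^-M)\le0$. The maximum of $\theta$ is therefore $0$, and it is attained at $0$ and at $M$.

(2) For any $\theta$, a summand $M_\delta$ of $t_\theta^+M/t_\theta^-M$ is a quotient of $t_\theta^+M$ and a submodule of $M/t_\theta^-M$. The inequalities above give $\theta\in D(\delta)$. So off the walls there is only one optimal submodule. Submodules of $M$ have finitely many dimension vectors, so a $\theta'$-optimal submodule is $\theta$-optimal whenever $\theta'$ is close enough to $\theta$. Hence the optimal submodule is locally constant off the walls.

(3) Let $z$ be as in Definition \ref{def: green}. For small $\epsilon>0$, we have $z-\epsilon\ell\in\cU$ and $z+\epsilon\ell\in\cU'$. These forms select the shortest and the longest $z$-optimal submodule, so $t_\cU M=t_z^-M$ and $t_{\cU'}M=t_z^+M$. As in (2), each summand $M_\delta$ of the quotient has $z\in D(\delta)$, which forces $\delta=\gamma$. The last assertion follows from (1).
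\end{proof}

\subsection{Proof of Lemma \ref{lem D}}

\und{From sequences to words.} Let $\cU_0,\dots,\cU_s$ be a maximal $\cS$-green sequence with word $w$. Since $-\ell\in\cU_0$ and $\ell\in\cU_s$, Lemma \ref{lem: optimal} shows that $(t_{\cU_i}M_\beta)_i$ is a $w$-filtration of $M_\beta$ for every $\beta\in\cS$. For $\beta=\gamma_j$, it jumps from $0$ to $M_{\gamma_j}$ at step $j$. Hence each $\theta\in\cU_i$ is positive on the nonzero quotients of $M_{\gamma_j}$ for $j\le i$, and negative on the nonzero submodules of $M_{\gamma_j}$ for $j>i$. It follows that $w$ is FHO, hence complete, and that
\begin{equation}\label{eq: U in V}
\cU_i\subseteq\cV_i .
\end{equation}

\und{From words to sequences.} Let $w=\gamma_1\cdots\gamma_s$ be complete. We first find a point of $\cV_i$. Let $r_j$ be the position of $\gamma_j$ in the lateral order on $\cS$, and put
\[
\theta=\sum_{j\le i}\epsilon^{r_j}\chi(\gamma_j,-),\qquad\epsilon>0.
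\]
For $k>i$ we have $\theta(\gamma_k)\le0$, because $w$ is FHO. For $k\le i$, the terms of $\theta(\gamma_k)$ with $r_j<r_k$ are nonnegative by \eqref{eq: signs}, the term $j=k$ is positive, and the other terms have higher order in $\epsilon$. So $\theta(\gamma_k)>0$ when $\epsilon$ is small. Subtracting a small positive multiple of $\ell$ from $\theta$ gives a point of $\cV_i$.

For $1\le i\le s$, let $\cC_i$ be the open convex cone obtained by omitting the condition on $\gamma_i$ from the definition of $\cV_i$. The hyperplane $\theta(\gamma_i)=0$ cuts $\cC_i$ into the two nonempty parts $\cV_{i-1}$ and $\cV_i$.

\smallskip
\und{Claim.} For $\theta\in\cC_i$ and $\beta\in\cS$, we have $\theta\in D(\beta)$ if and only if $\beta=\gamma_i$ and $\theta(\gamma_i)=0$.
\smallskip

Suppose $\theta\in D(\beta)$. Let $p\le q$ be the indices of the first and last nonzero factors in a $w$-filtration of $M_\beta$. Then $M_{\gamma_p}$ is a submodule and $M_{\gamma_q}$ is a quotient of $M_\beta$. By Lemma \ref{lem: optimal}(1), $\theta(\gamma_p)\le0\le\theta(\gamma_q)$, so $p\ge i\ge q$. Thus $p=q=i$ and $\beta=\gamma_i$.

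Conversely, suppose $\theta(\gamma_i)=0$, and let $\beta'$ be a subroot of $\gamma_i$. Then $\beta'\in\cS$, and the first nonzero factor in a $w$-filtration of $M_{\beta'}$ embeds in $M_{\gamma_i}$. Its index is at least $i$, since $w$ is FHO. So $\beta'$ is a nonnegative combination of $\gamma_i,\dots,\gamma_s$, and $\theta(\beta')\le0$. This proves the claim.

By the claim, each $\cV_i$ misses all walls, so it lies in a compartment $\cU_i'$. Any point of $\cC_i$ on the hyperplane $\theta(\gamma_i)=0$ shows that $\cU_{i-1}'\xrightarrow{\gamma_i}\cU_i'$. Since $\cV_0$ and $\cV_s$ contain the negative and positive orthants, we have a maximal $\cS$-green sequence with word $w$. By \eqref{eq: U in V}, any maximal $\cS$-green sequence $(\cU_i)$ with this word has $\cU_i\subseteq\cV_i\subseteq\cU_i'$. So $\cU_i=\cU_i'$, and the sequence is unique.\qed

\section{Sorting and group theory}\label{sec: group}

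We first express the relations in terms of the lateral order and prove the Sorting Lemma. Then we build up $G(\cS)$ one root at a time to prove Lemma \ref{lem E}.

\subsection{The defining relations}

\begin{prop}\label{prop: relations}
The defining relations of $G(\cS)$ are
\[
\alpha\beta=d(\alpha,\beta)\qquad(\alpha<\beta,\ \hom(\alpha,\beta)=0),
\]
where $d(\alpha,\beta)$ is the decreasing word with set of letters $\cS\cap(\NN\alpha+\NN\beta)$. This word starts with $\beta$ and ends with $\alpha$, and $M_\gamma$ has an $\alpha\beta$-filtration for each of its letters $\gamma$.
\end{prop}

\begin{proof}
Every pair as in the statement has a relation, by the definition of the lateral order. Conversely, let $\alpha,\beta$ be a pair having a relation. The $\alpha\beta$-filtrations are given by Lemma \ref{lem: rank two} in the Appendix. Put $e=\ext(\beta,\alpha)$. If $e=0$, these filtrations split, so the relation is $\alpha\beta=\beta\alpha$. This is symmetric, and we may assume $\alpha<\beta$. If $e>0$, then $\alpha<\beta$. For $\gamma=a\alpha+b\beta$ and $\gamma'=a'\alpha+b'\beta$ in $\cS$ with $\gamma<\gamma'$, \eqref{eq: signs} gives
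\[
0\le\chi(\gamma,\gamma')-\chi(\gamma',\gamma)=(ab'-a'b)e.
\]
As $\gamma,\gamma'$ are not proportional, $a/b>a'/b'$. So increasing ratio is decreasing lateral order.
\end{proof}

\subsection{Proof of Lemma \ref{lem C}}

If $d$ is a decreasing word, every $d$-filtration splits, because $\ext(\gamma,\gamma')=0$ for $\gamma<\gamma'$. Therefore the modules having a $d$-filtration are the direct sums of modules $M_\gamma$ with $\gamma$ a letter of $d$. In particular, $\cE(d)$ is the set of letters of $d$.

\begin{proof}[Proof of (1)]
It suffices to compare $p\,\alpha\beta\,q$ with $p\,d\,q$, where $p,q$ are words and $d=d(\alpha,\beta)$. Both $\alpha\beta$ and $d$ are FHO. The roots $\alpha,\beta$ occur in $d$, and the module of each letter of $d$ has an $\alpha\beta$-filtration. So $p\,\alpha\beta\,q$ is FHO if and only if $p\,d\,q$ is. Also, every module with a $d$-filtration has an $\alpha\beta$-filtration, whence $\cE(p\,d\,q)\subseteq\cE(p\,\alpha\beta\,q)$.

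For the reverse inclusion, assume the words are FHO, and let $(N_i)$ be a $p\,\alpha\beta\,q$-filtration of $M=M_\delta$, where $\delta\in\cS$. Then $\Hom(N_i,M/N_i)=0$ for all $i$. By Lemma \ref{lem: subquotient}, the subquotient $X$ belonging to the two letters $\alpha\beta$ lies in $\add\cS$. It has a submodule $Y\in\add M_\alpha$ with $X/Y\in\add M_\beta$. Every endomorphism of $X$ preserves $Y$, so each indecomposable summand of $X$ has an $\alpha\beta$-filtration. The root of such a summand lies in $\cS\cap(\NN\alpha+\NN\beta)$. Thus $X$ has a $d$-filtration, and $\delta\in\cE(p\,d\,q)$.
\end{proof}

\begin{proof}[Proof of (2)]
An FHO word which is not decreasing has consecutive letters $\alpha<\beta$, and $\hom(\alpha,\beta)=0$. Replace them by $d(\alpha,\beta)$. The new word is FHO, is lexicographically larger, and has the same largest letter. There are only finitely many FHO words, so this process ends in a decreasing word. By (1), any decreasing word $d\sim w$ has set of letters $\cE(d)=\cE(w)$, and this determines $d$.
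\end{proof}

\begin{proof}[Proof that $c$ is complete]
The letters of $c$ are distinct simple roots, so $c$ is FHO. Let $M=M_\beta$ with $\beta\in\cS$. Number the simple modules so that $\Ext(S_i,S_j)=0$ for $i\le j$. Exchanging adjacent composition factors which are out of order gives a filtration $(N_i)$ of $M$ with $N_i/N_{i-1}\in\add S_i$. Since $N_i$ and $M/N_i$ have no composition factor in common, Lemma \ref{lem: subquotient} shows that all composition factors of $M$ have their roots in $\cS$. The same exchanges, now made according to the lateral order, give a $c$-filtration of $M$.
\end{proof}

\subsection{Adjoining the largest root}

Let $G_k$ be the group generated by the $k$ smallest elements of $\cS$, subject to those relations $\alpha\beta=d(\alpha,\beta)$ in which $\alpha,\beta$ are among these elements. This makes sense because the letters of $d(\alpha,\beta)$ lie between $\alpha$ and $\beta$. The group $G_0$ is trivial and $G_{|\cS|}=G(\cS)$.

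Fix $k\ge1$. Let $\omega$ be the $k$th element of $\cS$, and put
\[
H=G_{k-1},\qquad\cR=\{\alpha\in\cS:\alpha<\omega,\ \hom(\alpha,\omega)=0\}.
\]
By \eqref{eq: signs}, the linear form $\chi(-,\omega)$ is nonnegative on the generators of $H$, and $\cR$ is the set of generators on which it vanishes.

We define two substitutions $\rho,\psi$ on words in the generators of $H$. Both erase the letters outside $\cR$. For $\alpha\in\cR$, let $\rho(\alpha)=\alpha$ and define $\psi(\alpha)$ by $d(\alpha,\omega)=\omega\,\psi(\alpha)$. Then $G_k$ is obtained from $H$ by adding the generator $\omega$ and the relations $\alpha\omega=\omega\psi(\alpha)$ for $\alpha\in\cR$. For every word $u$ in the generators of $H$ we have
\begin{equation}\label{eq: pass omega}
\rho(u)\,\omega\sim\omega\,\psi(u),\qquad\rho(\psi(u))=\rho(u).
\end{equation}
The second formula holds because the letters of $\psi(\alpha)$ other than $\alpha$ have the form $a\alpha+b\omega$ with $b>0$, and so lie outside $\cR$.

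\begin{lem}\label{lem: HNN}
The substitutions $\rho,\psi$ induce endomorphisms of $H$. On the subgroup $A\le H$ generated by $\cR$, the map $\rho$ is the identity and $\psi$ is injective. Hence $G_k$ is the HNN extension
\[
G_k=\langle H,\omega\mid a\omega=\omega\psi(a),\ a\in A\rangle.
\]
\end{lem}

\begin{proof}
Let $\alpha\beta=d$ be a defining relation of $H$. A letter $a\alpha+b\beta$ of $d$ with $a,b>0$ lies in $\cR$ if and only if both $\alpha$ and $\beta$ do. If $\alpha$ or $\beta$ is outside $\cR$, then $\rho$ sends the two sides to the same word, and so does $\psi=\psi\rho$.

Otherwise $\rho$ fixes both sides, the word $\alpha\beta\omega$ is FHO, and
\[
\omega\,\psi(\alpha\beta)\ \sim\ \alpha\beta\,\omega\ \sim\ d\,\omega\ \sim\ \omega\,\psi(d).
\]
By Lemma \ref{lem C}, the words $\psi(\alpha\beta)$ and $\psi(d)$ are FHO, and relations of $H$ sort them into decreasing words $d_1$ and $d_2$. Then $\omega d_1$ and $\omega d_2$ are equivalent decreasing words, so $d_1=d_2$. Thus $\psi(\alpha\beta)=\psi(d)$ in $H$.

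This gives the two endomorphisms. Clearly $\rho$ is the identity on $A$, and so is $\rho\psi$ by \eqref{eq: pass omega}.
\end{proof}

\subsection{Proof of Lemma \ref{lem E}}

We use the following case of Britton's lemma \cite[Chapter IV, \S2]{LS}.

\begin{thm}
Let $A$ be a subgroup of a group $H$, let $\psi:A\to H$ be an injective homomorphism, and let $G=\langle H,t\mid at=t\psi(a),\ a\in A\rangle$. Then $H\to G$ is injective. If $u\in H$ and $t^{-1}ut\in H$, then $u\in A$.
\end{thm}

We prove by induction on $k$ that if words $w,w'$ in the generators of $G_k$ are equal in $G_k$, and $w'$ is FHO, then $w\sim w'$. The case $k=0$ is trivial. For $k\ge1$ we use the notation of the previous subsection. By Lemma \ref{lem C}(2) we may assume that $w'$ is decreasing.

Each relation of $G_k$ has the same number of letters $\omega$ on its two sides, so $w$ and $w'$ contain $\omega$ equally often. If they do not contain it, they are equal in $H$, because $H$ embeds in $G_k$. Then $w\sim w'$ by induction.

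Otherwise $w=u\,\omega\,v$ and $w'=\omega\,v'$, where $u,v,v'$ are words in the generators of $H$ and $v'$ is decreasing. In $G_k$ we have $\omega^{-1}u\,\omega=v'v^{-1}\in H$. By Britton's lemma, $u$ represents an element of $A$. Therefore
\[
\psi(u)\,v=v'\qquad\text{and}\qquad u=\rho(u)\qquad\text{in }H.
\]
The induction hypothesis applies to the first equation. With \eqref{eq: pass omega} it gives
\[
\rho(u)\,\omega\,v\ \sim\ \omega\,\psi(u)\,v\ \sim\ \omega\,v'=w'.
\]
By Lemma \ref{lem C}(1), the word $\rho(u)\,\omega\,v$ is FHO, and hence so is $\rho(u)$. Now the induction hypothesis applies to the second equation and gives $u\sim\rho(u)$. Thus $w\sim\rho(u)\,\omega\,v\sim w'$.\qed

\section{Appendix}

\subsection{Exceptional modules}

Apart from the Krull--Schmidt theorem and the standard duality, we take the following facts about a finite dimensional hereditary algebra for granted.
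\begin{enumerate}
\item The functor $\Ext=\Ext^1$ is right exact in each variable. The Euler form depends only on dimension vectors and is bilinear. The simple modules can be numbered so that $\Ext(S_i,S_j)=0$ for $i\le j$.
\item The endomorphism ring of an exceptional module is a division ring \cite{HR}. An exceptional module is determined up to isomorphism by its dimension vector; see \cite{IOTW}.
\end{enumerate}

\begin{lem}\label{lem: subquotient}
Let $M=M_\beta$ with $\beta\in\cS$, and let $N\subseteq N'\subseteq M$ be submodules such that $\Hom(N,M/N)=0=\Hom(N',M/N')$. Then $N'/N\in\add\cS$.
\end{lem}

\begin{proof}
We claim that if $X\in\add\cS$ is rigid and $Y\subseteq X$ satisfies $\Hom(Y,X/Y)=0$, then $Y$ and $X/Y$ are rigid and lie in $\add\cS$. The lemma follows by applying this to $N'\subseteq M$ and then to $N\subseteq N'$.

By right exactness, $\Ext(Y,X)=0=\Ext(X,X/Y)$. Hence $\Ext(Y,Y)$ and $\Ext(X/Y,X/Y)$ are quotients of $\Hom(Y,X/Y)=0$. Every endomorphism of $X$ preserves $Y$, so a decomposition $X=\bigoplus X_i$ into indecomposables gives $Y=\bigoplus(Y\cap X_i)$. Thus each indecomposable summand of $Y$ or $X/Y$ is an exceptional submodule or quotient module of some $X_i$, and its root lies in $\cS$.
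\end{proof}

\begin{lem}\label{lem: rank two}
Let $\alpha,\beta$ be roots with $\hom(\alpha,\beta)=\hom(\beta,\alpha)=\ext(\alpha,\beta)=0$, and let $\gamma=a\alpha+b\beta$ be a root, where $a,b\in\NN$. Then there is an exact sequence
\[
0\to M_\alpha^a\to M_\gamma\to M_\beta^b\to0.
\]
\end{lem}

\begin{proof}
A nonzero submodule $N\subseteq M_\gamma$ has $\Ext(N,M_\gamma)=0$. So
\[
0<\chi(N,\gamma)=a\chi(N,\alpha)+b\chi(N,\beta),
\]
and $N$ has a nonzero map to $M_\alpha$ or to $M_\beta$. Suppose that $N$ is a quotient of some $M_\alpha^r$. Then the map goes to $M_\alpha$, and it is a split epimorphism because the nonzero composite $M_\alpha^r\to N\to M_\alpha$ is one. Induction on length gives $N\in\add M_\alpha$.

In particular, the sum of the images of all maps $M_\alpha\to M_\gamma$ is isomorphic to $M_\alpha^{a'}$ for some $a'$. We have $a'\ge a$, since
\[
a'\hom(\alpha,\alpha)=\hom(\alpha,\gamma)\ge\chi(\alpha,\gamma)=a\hom(\alpha,\alpha).
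\]
Dually, $M_\gamma$ has a quotient $M_\beta^{b'}$ with $b'\ge b$. The composite $M_\alpha^{a'}\to M_\gamma\to M_\beta^{b'}$ is zero, so comparing lengths gives $a'=a$, $b'=b$ and exactness.
\end{proof}

\subsection{Sign vectors}

In \cite[\S1.1]{IT}, compartments are indexed by sign vectors. We check that this agrees with Definition \ref{def: green}. List $\cS$ as $\beta_1,\dots,\beta_m$ so that proper subroots and quotient roots of a root come before it. Start with the single region $\RR^n$. At step $k$, each region meeting $D(\beta_k)$ is replaced by its two parts $\theta(\beta_k)<0$ and $\theta(\beta_k)>0$, which receive the signs $-$ and $+$. The other regions receive the sign $0$. The compartments of \cite{IT} are the regions present after step $m$.

We claim that the regions after step $k$, which are open and convex, are the components of the complement of $D(\beta_1)\cup\dots\cup D(\beta_k)$. Assume this for $k-1$, and let $\cU$ be a region at that stage. A point $z\in\cU\cap D(\beta_k)$ is strictly negative on every proper subroot $\beta'$ of $\beta_k$, since $z(\beta')=0$ would put $z$ on the earlier wall $D(\beta')$. So $\cU\cap D(\beta_k)$ is both open and closed in the convex set $\{\theta\in\cU:\theta(\beta_k)=0\}$. It is therefore empty or equal to that set, which proves the claim.

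Finally, if $\cU\xrightarrow{\beta_k}\cU'$, the crossing point lies in a region of step $k-1$ which is cut at step $k$. The sign vectors of $\cU$ and $\cU'$ thus agree before position $k$, and have the entries $-$ and $+$ in position $k$. So the sign condition imposed on adjacent compartments in \cite{IT} holds automatically, and the label $\beta_k$ is determined by the two compartments.

\begin{thebibliography}{99}

\bibitem{BKT} P. Baumann, J. Kamnitzer and P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014); arXiv:1110.3661.

\bibitem{Bo} E. D. B{\o}rve, \emph{Picture groups and green sequences from the perspective of Ringel--Hall algebras}, arXiv:2608.29960.

\bibitem{BST} T. Br\"ustle, D. Smith and H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).

\bibitem{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).

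\bibitem{HI} S. Hermes and K. Igusa, \emph{The no gap conjecture for tame hereditary algebras}, J. Pure Appl. Algebra 223 (2019).

\bibitem{I1} K. Igusa, \emph{Linearity of stability conditions}, arXiv:1706.06986.

\bibitem{I2} K. Igusa, \emph{Maximal green sequences for cluster-tilted algebras of finite representation type}, arXiv:1706.06503.

\bibitem{IOTW} K. Igusa, K. Orr, G. Todorov and J. Weyman, \emph{Modulated semi-invariants}, arXiv:1507.03051.

\bibitem{IT} K. Igusa and G. Todorov, \emph{Picture groups and maximal green sequences}, arXiv:2007.14584.

\bibitem{IT2} K. Igusa and G. Todorov, \emph{Signed exceptional sequences and the cluster morphism category}, arXiv:1706.02041.

\bibitem{ITW} K. Igusa, G. Todorov and J. Weyman, \emph{Picture groups of finite type and cohomology in type $A_n$}, arXiv:1609.02636.

\bibitem{Keller} B. Keller, \emph{On cluster theory and quantum dilogarithm identities}, in: Representations of Algebras and Related Topics, Eur. Math. Soc., 2011.

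\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) 45 (1994).

\bibitem{Loday} J.-L. Loday, \emph{Homotopical syzygies}, Contemp. Math. 265, Amer. Math. Soc., 2000.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Tre} H. Treffinger, \emph{Scattering diagrams for Artin algebras}, arXiv:2608.04233.

\end{thebibliography}

\end{document}
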